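\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Nm}{\mathbb{N}_m}
\newcommand{\Rfam}{\mathfrak{R}}
\newcommand{\setK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Vt}{\widetilde{V}}
\newcommand{\Dt}{\widetilde{D}}
\newcommand{\VLP}{V^{\mathrm{LP}}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{\mathbb{P}}

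\title{Exactness and accuracy of post hoc interpolation bounds\\ for arbitrary reference families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In multiple testing, confidence bounds on the false positives in some reference regions imply an optimal bound $V^*(S)$ for every selected set $S$. Durand, Blanchard, Neuvial and Roquain proved that an explicit interpolation bound $\Vt(S)$ equals $V^*(S)$ when the regions form a forest, and this was recently extended to totally unimodular families. We compare the two bounds without any assumption on the regions. If $g$ is the length of the shortest odd cycle of the family, the bounds agree whenever $V^*(S)$ or $|S|-\Vt(S)$ is less than $(g-1)/2$, and this threshold is sharp for every family of regions. In particular, interpolation is always exact if and only if there is no odd cycle. Beyond the threshold, $\Vt(S)$ is at most $V^*(S)^\kappa$ up to logarithmic factors, where $\kappa$ is the clique number of the family, and this exponent is optimal for every $\kappa$. When $g$ is large the exponent drops to $1+O(1/g)$, which is the right order. Analogous results hold for true discoveries. Finally, when the local bounds are large compared with the logarithm of the number of regions, interpolation turns an optimal false discovery proportion bound $\gamma$ into at most about $\gamma\log(e/\gamma)$, and this is sharp.
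\end{abstract}

\section{Introduction}

\subsection{Background}

When many null hypotheses are examined together, those that are eventually reported are often chosen after looking at the data. Index the hypotheses by $\Nm=\{1,\dots,m\}$ and let $\cH_0\subset\Nm$ be the set of true nulls. A post hoc bound is a data-dependent function $V$ such that, under every distribution in the model,
\begin{equation}\label{aim}
\P\big(\forall S\subset\Nm,\ |S\cap\cH_0|\leq V(S)\big)\geq 1-\alpha .
\end{equation}
Such a bound is valid however $S$ was selected. General constructions go back to \citet{GW06} and \citet{GS11}.

\citet{BNR20} obtain post hoc bounds from a reference family $\Rfam=(R_k,\zeta_k)_{k\in\setK}$. It consists of regions $R_k\subset\Nm$ and integer local bounds $\zeta_k\geq0$ such that, with probability at least $1-\alpha$, we have $|R_k\cap\cH_0|\leq\zeta_k$ for all $k$. The best bound implied by these inequalities is the \emph{optimal bound}
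\begin{equation}\label{eq:Vstar}
V^*(S)=\max\big\{|A| : A\subset S,\ \forall k\in\setK,\ |R_k\cap A|\leq\zeta_k\big\},
\end{equation}
whose computation is NP-hard in general. \citet{DBNR20} (DBNR below) introduced the \emph{interpolation bounds}
\begin{equation}\label{eq:Vtilde}
\Vt^q(S)=\min_{Q\subset\setK,\,|Q|\leq q}\Big(\sum_{k\in Q}\zeta_k\wedge|S\cap R_k|+\Big|S\setminus\bigcup_{k\in Q}R_k\Big|\Big),\qquad \Vt=\Vt^{K},
\end{equation}
where $1\leq q\leq K=|\setK|$. They satisfy $V^*\leq\Vt\leq\Vt^q$. The main result of DBNR (Theorem~3.6; we use the numbering of the arXiv version) concerns forests, that is, families in which any two regions are disjoint or nested. It states that in this case $V^*=\Vt=\Vt^d$, where $d$ is the largest number of pairwise disjoint regions. Faster algorithms for forests were given by \citet{Durand25}.

The comparison of $\Vt$ with $V^*$ has recently received new attention, because $\Vt$ is also what one obtains by making the local bounds coherent in the sense of \citet{GHS21} (see Remark~\ref{rem:coherent}). \citet{TLH26} and \citet{PBD26} pointed out that coherence need not exhaust the information in the local bounds. On the positive side, \citet{TLH26} extended the identity $V^*=\Vt$ from forests to families whose incidence matrix is totally unimodular. These conditions are sufficient but not necessary, and they give no information on a family that violates them.

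\subsection{Contributions of the paper}

We compare $\Vt$ and $V^*$ for an arbitrary reference family.

First, we determine the range in which interpolation is guaranteed to be exact. It is governed by the length $g$ of the shortest odd cycle formed by the regions: the two bounds agree as long as $V^*(S)$ or $|S|-\Vt(S)$ is below $(g-1)/2$, and for every family with $g<\infty$ they can differ at that value (Theorem~\ref{thm:exact}). This gives a necessary and sufficient condition for the conclusion of DBNR (Corollary~\ref{cor:iff}). The limiting case $g=\infty$ is a classical theorem on balanced matrices in another language, see Section~\ref{sec:compbalanced}.

Second, we bound the loss outside this range. For families with clique number $\kappa$, the largest possible value of $\Vt(S)$ given $V^*(S)\leq v$ is $v^{\kappa}$ up to logarithmic factors (Theorem~\ref{thm:gap} and Proposition~\ref{prop:lower}). Already when all $\zeta_k$ equal $1$, this lowers the exponent $2\kappa+1$ in a theorem of \citet{DSW94} to its optimal value. For $g\geq7$ the exponent lies between $1+1/(g-4)$ and $1+2/(g-5)$. Thus the identity of DBNR degrades gradually as shorter odd cycles are allowed.

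Third, local bounds obtained from a concentration inequality and a union bound are at least of order $\log K$. In that case the loss is only logarithmic, whatever the regions (Proposition~\ref{prop:fdp}).

Section~\ref{sec:prel} fixes the notation. Exactness is studied in Section~\ref{sec:exact} and the size of the loss in Section~\ref{sec:gap}. Section~\ref{sec:dis} discusses related work and what remains open. The proofs are in Section~\ref{sec:proofs}, with three auxiliary lemmas in Appendix~\ref{app:aux}.

\section{Preliminaries}\label{sec:prel}

\subsection{Setting}

All our results are deterministic statements about a given reference family. They therefore hold for every realization of the data, whatever the dependence between the tests and whether or not the regions are random. Regions may be repeated. A set $A$ is \emph{compatible} if $|R_k\cap A|\leq\zeta_k$ for all $k$. The \emph{trace} of a region $R_k$ on a set $S$ is $R_k\cap S$. For weights $(x_i)$ we write $x(S)=\sum_{i\in S}x_i$. The lower bounds on the number of true discoveries are
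\[
D^*(S)=|S|-V^*(S),\qquad \Dt(S)=|S|-\Vt(S),
\]
so that $\Dt\leq D^*$.

\subsection{Interpolation as a covering problem}

The \emph{blocks} of a set $S$ are of two kinds. The \emph{unit blocks} are the singletons $\{i\}$, $i\in S$, and have cost $1$. The \emph{region blocks} are the traces $R_k\cap S$ with $|R_k\cap S|>\zeta_k$, and have cost $\zeta_k$. The cost of a block $B$ is denoted by $c(B)$. By \eqref{eq:Vtilde}, for every $T\subset S$, the number $\Vt(T)$ is the least total cost of a collection of blocks of $S$ covering $T$. In particular,
\begin{equation}\label{eq:monotone}
\Vt(T)\leq\Vt(S)\leq\Vt(T)+|S\setminus T|\quad\text{and}\quad\Dt(T)\leq\Dt(S),\qquad T\subset S.
\end{equation}
Removing from $S$ the elements of a region with $\zeta_k=0$ changes neither $V^*(S)$ nor $\Vt(S)$.

\begin{remark}\label{rem:coherent}
Let $V_0(S)$ be the minimum of $|S|$ and of the $\zeta_k$ with $R_k=S$. The coherent bound of \citet{GHS21} is obtained from $V_0$ by replacing $V(S)$ with $\min_{U\subset\Nm}\{V(U)+V(S\setminus U)\}$ until nothing changes. The result equals $\Vt$. Indeed, it is at most $\Vt$, as one sees by taking $U=R_k$ for each $k\in Q$ in turn. It is at least $\Vt$ because $\Vt\leq V_0$ and $\Vt(S)\leq\Vt(U)+\Vt(S\setminus U)$; see also \citet{PBD26}.
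\end{remark}

\subsection{A linear programming bound}

Relaxing \eqref{eq:Vstar} and applying linear programming duality gives
\begin{align}
\VLP(S)&=\max\big\{x(S) : x\in[0,1]^S,\ \forall k\in\setK,\ x(R_k\cap S)\leq\zeta_k\big\}\label{eq:primal}\\
&=\min\Big\{\sum_B c(B)y_B : y\geq0,\ \forall i\in S,\ \sum_{B\ni i}y_B\geq1\Big\},\label{eq:dual}
\end{align}
where $B$ runs over the blocks of $S$. We have $V^*\leq\lfloor\VLP\rfloor\leq\Vt$. Hence $\lfloor\VLP\rfloor$ satisfies \eqref{aim}, is computable in polynomial time, and inherits every guarantee proved below for $\Vt$.

\section{Exactness of the interpolation bound}\label{sec:exact}

\subsection{Odd cycles}

\begin{definition}\label{def:cycle}
A \emph{cycle} of length $\ell\geq3$ consists of distinct hypotheses $i_1,\dots,i_\ell$ and regions $R_{k_1},\dots,R_{k_\ell}$ such that, with $i_{\ell+1}=i_1$,
\[
R_{k_j}\cap\{i_1,\dots,i_\ell\}=\{i_j,i_{j+1}\},\qquad 1\leq j\leq\ell.
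\]
The \emph{odd girth} $g$ of the family is the least odd length of a cycle, with $g=\infty$ if there is no odd cycle. Families with $g=\infty$ are called \emph{balanced} \citep{Berge72}.
\end{definition}

The odd girth does not depend on the $\zeta_k$. It cannot decrease when regions are discarded, when singletons are added, or when all regions are replaced by their traces on a set.

\begin{example}\label{ex:TU}
An odd cycle is a square submatrix of the incidence matrix with determinant $\pm2$. So totally unimodular families are balanced. Classical instances are forests, unions of two forests, and families of intervals.
\end{example}

\begin{example}\label{ex:tree}
Let the hypotheses be the nodes of a tree, such as a river network, and let the regions be balls with arbitrary centers and radii. This family is balanced \citep{Giles78,Tamir83}, but it need not be totally unimodular. For a star with center $1$ and three leaves, the unit balls are $\{1,2\}$, $\{1,3\}$, $\{1,4\}$, $\{1,2,3,4\}$, and their incidence matrix has determinant $\pm2$.
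\end{example}

\begin{example}\label{ex:circle}
Let the hypotheses lie on a circle and let the regions be windows of at most $w\geq2$ consecutive hypotheses. This family is in general not balanced, but $g\geq m/(w-1)$. Indeed, a set of fewer than $m/(w-1)$ points leaves a gap that no window spans. Cutting the circle there turns all traces on this set into intervals.
\end{example}

\subsection{Recovering the optimal bound}

Let $z$ be the smallest positive $\zeta_k$, with $z=1$ if there is none.

\begin{theorem}\label{thm:exact}
Let $\Rfam$ be any reference family and let $g$ be its odd girth.
\begin{itemize}
\item[(i)] We have $V^*(S)=\Vt(S)$ for every $S\subset\Nm$ such that
\[
V^*(S)<z\,\frac{g-1}{2}\qquad\text{or}\qquad\Dt(S)<\frac{g-1}{2}.
\]
\item[(ii)] If $g<\infty$, there are local bounds on the same regions, with $z=1$, and a set $S$ such that
\[
V^*(S)=\Dt(S)=\frac{g-1}{2}\qquad\text{and}\qquad\Vt(S)=\frac{g+1}{2}.
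\]
\end{itemize}
\end{theorem}

The first condition in (i) can be used without knowing $V^*$: it shows that any value $\Vt(S)\leq z(g-1)/2$ is optimal. Moreover, applying the theorem to the region blocks of $S$, one may compute $g$ and $z$ from these blocks only.

To describe the number of regions needed in \eqref{eq:Vtilde}, call $Q\subset\setK$ \emph{irredundant} if each $R_k$, $k\in Q$, has a point that lies in no other region indexed by $Q$. Let $d^*$ be the largest size of an irredundant set.

\begin{corollary}\label{cor:iff}
Fix regions $(R_k)_{k\in\setK}$ and $1\leq q\leq K$. The identity $V^*(S)=\Vt^q(S)$ holds for all local bounds $(\zeta_k)$ and all $S\subset\Nm$ if and only if $g=\infty$ and $q\geq d^*$.
\end{corollary}

In a forest of nonempty regions, a subfamily is irredundant exactly when it is disjoint. Hence $d^*=d$, and both identities of DBNR follow. Theorem~\ref{thm:exact} and Corollary~\ref{cor:iff} are proved in Sections~\ref{proof:exact} and~\ref{proof:iff}.

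\section{Accuracy of the interpolation bound}\label{sec:gap}

\subsection{Arbitrary local bounds}

Outside the range of Theorem~\ref{thm:exact}, the loss is controlled by the following parameters, which go back to \citet{DSW94}.

\begin{definition}\label{def:clique}
A set $C\subset\Nm$ is a \emph{clique} if each of its two-element subsets is the trace of a region on $C$. The \emph{clique number} $\kappa$ is the maximum of $2$ and of the sizes of all cliques. The \emph{dual clique number} $\kappa'$ is the clique number of the transposed family, whose ground set is $\setK$ and whose regions are the sets $\{k: i\in R_k\}$, $i\in\Nm$.
\end{definition}

Transposition preserves the odd girth, and a clique of size $3$ is a cycle of length $3$. So the conditions $g\geq5$, $\kappa=2$ and $\kappa'=2$ are equivalent.

\begin{example}
Let the hypotheses be the pixels of an image and let the regions be axis-parallel rectangles. Typically $g=3$, but $\kappa\leq4$ whatever the size of the image. Indeed, among five points, three form a sequence that is monotone in both coordinates, and a rectangle containing the outer two contains the middle one.
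\end{example}

\begin{theorem}\label{thm:gap}
Let $\Rfam$ be any reference family and let $S\subset\Nm$.
\begin{itemize}
\item[(i)] With constants depending only on $\kappa$ and only on $\kappa'$, respectively,
\begin{align*}
\Vt(S)&\leq C_\kappa\,V^*(S)^{\kappa}\,\log^2\big(1+V^*(S)\big),\\
D^*(S)&\leq C_{\kappa'}\,\Dt(S)^{\kappa'}\,\log^2\big(1+\Dt(S)\big).
\end{align*}
\item[(ii)] Let $g_0\geq7$ be odd and let $\theta>1+2/(g_0-5)$. If $g\geq g_0$, then
\[
\Vt(S)\leq C\,V^*(S)^{\theta}\qquad\text{and}\qquad D^*(S)\leq C\,\Dt(S)^{\theta},
\]
where $C$ depends only on $g_0$ and $\theta$.
\end{itemize}
\end{theorem}

The constants do not depend on $m$, $K$ or the $\zeta_k$. Some dependence on $\kappa$ is unavoidable. Take for $S$ a largest clique, give the bound $1$ to the regions whose trace on $S$ is a pair, and the trivial bound $|R_k|$ to the others. Then $V^*(S)=1$ and $\Vt(S)=\lceil\kappa/2\rceil$.

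The next result follows from known lower bounds on Ramsey numbers, in particular the recent theorem of \citet{Bradac26}. It shows that the exponents in (i) are optimal, and that the order $1/g_0$ in (ii) is optimal.

\begin{proposition}\label{prop:lower}
Fix an integer $\kappa_0\geq2$ and an odd integer $g_0\geq5$. There is $c>0$ such that the following hold for every integer $v\geq2$, with $S=\Nm$.
\begin{itemize}
\item[(i)] Some reference family with $\kappa\leq\kappa_0$ has $V^*(S)\leq v$ and $\Vt(S)\geq c\,v^{\kappa_0}/(\log v)^{2\kappa_0-2}$.
\item[(ii)] Some reference family with $g\geq g_0$ has $V^*(S)\leq v$ and $\Vt(S)\geq c\,(v/\log v)^{1+1/(g_0-4)}$.
\end{itemize}
The same is true with $(\kappa,V^*,\Vt)$ replaced by $(\kappa',\Dt,D^*)$.
\end{proposition}

Theorem~\ref{thm:gap} and Proposition~\ref{prop:lower} are proved in Sections~\ref{proof:gap} and~\ref{proof:lower}.

\subsection{Local bounds calibrated by a union bound}

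The families with a large ratio $\Vt/V^*$ in Proposition~\ref{prop:lower} have $\zeta_k=1$. The loss is much smaller when the local bounds are at least of order $\log K$. Let $\psi(\gamma)=\gamma\log(e/\gamma)$ for $0<\gamma\leq1$, and $\psi(\gamma)=1$ for $\gamma>1$.

\begin{proposition}\label{prop:fdp}
\leavevmode
\begin{itemize}
\item[(i)] Let $\Rfam$ be any reference family, and let $\mu>1$ satisfy
\begin{equation}\label{eq:mu}
(\zeta_k+1)\big(\log\mu-1+1/\mu\big)>\log(2K)\quad\text{whenever } 1\leq\zeta_k<|R_k|.
\end{equation}
Then, for every nonempty $S\subset\Nm$,
\[
\frac{\Vt(S)}{|S|}\leq\psi\Big(\mu\,\frac{V^*(S)+1}{|S|}\Big).
\]
\item[(ii)] For every rational $\gamma\in(0,1)$, there is a sequence of reference families such that $\min_k\zeta_k/\log(2K)\to\infty$, $V^*(\Nm)/m=\gamma$ and $\Vt(\Nm)/m\to\psi(\gamma)$.
\end{itemize}
\end{proposition}

The proof, in Section~\ref{proof:fdp}, is an application of randomized rounding \citep{RT87}. When $z/\log(2K)\to\infty$ one may let $\mu\to1$, so (ii) shows that $\psi$ cannot be improved.

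\begin{remark}
The Dvoretzky--Kiefer--Wolfowitz inequality, as used in the proof of Proposition~4.1 of DBNR, yields local bounds of the form $|R_k|\wedge\lfloor u_k\rfloor$ with $u_k\geq\frac12\log(K/\alpha)$. For these bounds and $\alpha\leq1/2$, condition \eqref{eq:mu} always holds with $\mu=20$.
\end{remark}

\section{Discussion}\label{sec:dis}

\subsection{Comparison to earlier exactness results}\label{sec:compbalanced}

By Remark~\ref{rem:coherent} and Example~\ref{ex:TU}, Theorem~\ref{thm:exact} contains the total unimodularity criterion of \citet{TLH26}. Examples~\ref{ex:tree} and~\ref{ex:circle} are spatial families to which it applies and that criterion does not.

Once $\Vt$ is read as a covering problem, the case $g=\infty$ of Theorem~\ref{thm:exact} is the K\H{o}nig theorem for balanced matrices. It is due to \citet{BLV70} for unit costs and to \citet{FHO74} for general costs; \citet{ST09} give a combinatorial proof. Our contribution is the statement for finite $g$. The proof starts from an idea that is classical for unit costs and usually credited to Lov\'asz: superpose two almost-covers of a minimal counterexample and bicolor them (see \citealp[Chapter~5]{Berge89}). We arrange the argument for general costs so that a single bicoloring suffices, and we control the number of regions involved in it.

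\subsection{Comparison to Ding, Seymour and Winkler}

Consider a hypergraph with nonempty edges, matching number $\nu$, transversal number $\tau$ and dual clique number $\lambda$. \citet{DSW94} proved that
\[
\tau\leq11\lambda^2(\lambda+\nu+3)\binom{\lambda+\nu}{\nu}^2,
\]
which is of order $\nu^{2\lambda+1}$ for fixed $\lambda$. Theorem~\ref{thm:gap}, applied to the transposed hypergraph with unit local bounds, gives $\tau\leq C_\lambda\nu^\lambda\log^2(1+\nu)$. We are not aware of an earlier bound with this exponent. The route through the linear relaxation and the Vapnik--Chervonenkis dimension is theirs. The gain comes from Lemma~\ref{lem:clique}, which compares consecutive clique counts in the manner of \citet{MM62}.

\subsection{Remaining questions}

We have not determined the logarithmic factors in Theorem~\ref{thm:gap}(i), nor the best threshold in Theorem~\ref{thm:exact} when $z\geq2$. For $7\leq g<\infty$ we only locate the best exponent between $1+1/(g-4)$ and $1+2/(g-5)$. When the regions are pairs with unit bounds, finding it is an open Ramsey problem, for which the known upper bound is $1+2/(g-3)$ \citep{Denley94}. Our Lemma~\ref{lem:girth} builds on the breadth-first argument used for graphs \citep{EFRS78}. The additional difficulty for general regions is that the neighbors of a single hypothesis may carry an arbitrary family without short odd cycles. We do not know whether the resulting loss, from $g-3$ to $g-5$, is necessary.

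\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:exact}}\label{proof:exact}

\subsubsection{Proof of (i)}

Suppose that $v=V^*(S_0)<\Vt(S_0)$. We must show that
\begin{equation}\label{eq:goal}
g\leq 2v/z+1\qquad\text{and}\qquad g\leq2\Dt(S_0)+1.
\end{equation}
Let $S\subset S_0$ be minimal for inclusion with $\Vt(S)\geq v+1$. By \eqref{eq:monotone},
\begin{equation}\label{eq:critical}
\Vt(S)=v+1,\qquad \Vt(S\setminus\{i\})=v\ \text{ for all } i\in S,\qquad |S|-v-1\leq\Dt(S_0).
\end{equation}
In particular, no region with $\zeta_k=0$ meets $S$. Since $|S|\geq v+1$, the set $S$ is not compatible, so it has a region block. Let $B_0$ be a region block of least cost $z'$. Then $z'\geq z$ and $|B_0|\geq z'+1$.

From now on, blocks are blocks of $S$, and a collection of blocks may contain repetitions, which are counted. For $W\subset S$, let $f(W)$ be the least cost of a collection that covers every element of $S$ at least once and every element of $W$ at least twice. The function $f$ is nondecreasing and $f(\varnothing)=v+1$.

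Take distinct $i_0,\dots,i_{z'}\in B_0$ and put $W_0=\{i_1,\dots,i_{z'}\}$. Adding $B_0$ to a cheapest cover of $S\setminus\{i_0\}$ shows that $f(W_0)\leq v+|W_0|$. Let $W\subset W_0$ be minimal with $f(W)\leq v+|W|$. Then $W\neq\varnothing$ and
\begin{equation}\label{eq:proper}
f(W')\geq v+1+|W'|\qquad\text{for all } W'\subsetneq W.
\end{equation}
Fix $i\in W$. Applying \eqref{eq:proper} to $W\setminus\{i\}$ and using monotonicity gives $f(W)=v+|W|$.

Let $\cU$ be a collection attaining $f(W)$, and let $\cT$ be a cheapest cover of $S\setminus\{i\}$. Choose each of them with as few region blocks as possible. Their union $\cM$, taken with multiplicities, has cost $2v+|W|$. It covers every element of $S$ at least twice, and every element of $W\setminus\{i\}$ at least three times.

We claim that $\cM$ cannot be split into two covers $\cM_1,\cM_2$ of $S$. Otherwise each element of $W\setminus\{i\}$ is covered twice by one of them. So $W\setminus\{i\}$ is a disjoint union $W_1\cup W_2$, where $\cM_j$ covers $W_j$ twice. By \eqref{eq:proper}, the cost of $\cM$ is then at least
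\[
f(W_1)+f(W_2)\geq2v+2+(|W|-1)>2v+|W|,
\]
a contradiction. By Lemma~\ref{lem:bicolor}, some members of $\cM$ form an odd cycle. They have at least two elements each, so they are region blocks. Hence $g$ is at most the number of region blocks in $\cM$, and it remains to bound this number in two ways.

Each region block costs at least $z'$, and $|W|\leq z'$. So there are at most $(2v+z')/z'\leq2v/z+1$ of them, which is the first half of \eqref{eq:goal}.

For the second half, give the elements of $W$ the demand $2$ and the other elements of $S$ the demand $1$. Call an element \emph{tight} if the number of blocks of $\cU$ containing it equals its demand. The element of a unit block of $\cU$ is tight, since otherwise the block could be dropped. A region block $B$ of $\cU$ contains at least $c(B)+1$ tight elements, since otherwise it could be replaced by the unit blocks of its tight elements at no extra cost. There are at most $|S|+|W|$ incidences between blocks of $\cU$ and tight elements. The number of region blocks in $\cU$ is therefore at most
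\[
|S|+|W|-f(W)=|S|-v.
\]
The same argument, with demand $0$ at $i$ and $1$ elsewhere, shows that $\cT$ has at most $|S|-1-v$ region blocks. By \eqref{eq:critical}, the total is at most $2\Dt(S_0)+1$.\qed

\subsubsection{Proof of (ii)}

Let $S$ be the set of points of a cycle of length $g$. Put $\zeta_k=1$ for the regions of the cycle and $\zeta_k=|R_k|$ for the others. The compatible subsets of $S$ are those without two consecutive points, so $V^*(S)=(g-1)/2$. The blocks of $S$ are the points and the consecutive pairs, all of cost $1$, so $\Vt(S)=(g+1)/2$.\qed

\subsection{Proof of Corollary~\ref{cor:iff}}\label{proof:iff}

A smallest minimizer $Q$ in the definition of $\Vt(S)$ is irredundant, because a region contained in the union of the others can be dropped. So $\Vt^q=\Vt$ for $q\geq d^*$, and sufficiency follows from Theorem~\ref{thm:exact}(i).

If $g<\infty$, the identity fails by Theorem~\ref{thm:exact}(ii). If $q<d^*$, take an irredundant $Q_0$ of size $q+1$. For each $k\in Q_0$ choose a point of $R_k$ lying in no other region indexed by $Q_0$, and let $S$ be the set of these points. Put $\zeta_k=0$ for $k\in Q_0$ and $\zeta_k=|R_k|$ otherwise. Then $V^*(S)=0$. Any $Q$ with $|Q|\leq q$ omits some $k\in Q_0$. The corresponding point of $S$ is either uncovered, or covered by a region with a positive local bound. Hence $\Vt^q(S)\geq1$.\qed

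\subsection{Proof of Theorem~\ref{thm:gap}}\label{proof:gap}

\subsubsection{Two lemmas on independent sets}

In this subsection, $E$ is a finite nonempty set, $\cF$ is a family of subsets of $E$ containing all singletons, and $x$ is a positive weight function on $E$ such that
\begin{equation}\label{eq:unit}
x(R)\leq1\qquad\text{for all } R\in\cF.
\end{equation}
Two elements are \emph{adjacent}, written $u\sim w$, if some member of $\cF$ contains both. In particular $u\sim u$. We write $N[I]$ for the set of elements adjacent to some element of $I$, and $N[u]=N[\{u\}]$. A set is \emph{independent} if no two distinct elements of it are adjacent, and $\nu(U)$ is the largest size of an independent subset of $U$. The theorem of \citet{MS65} gives, for every nonempty $U\subset E$,
\begin{equation}\label{eq:MS}
\sum_{(u,w)\in U^2,\ u\sim w}x_ux_w\geq\frac{x(U)^2}{\nu(U)}.
\end{equation}

\begin{lemma}\label{lem:clique}
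If $\cF$ has clique number at most $\kappa$, then
\begin{equation}\label{eq:cliquebound}
x(E)\leq(\kappa+1)\binom{\kappa}{2}\nu(E)^\kappa.
\end{equation}
If $\cF$ has no cycle of length $3$, then also
\begin{equation}\label{eq:degree}
\sum_{u\in E}x_u\,x(N[u])\leq3\,\nu(E)\,x(E).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Omega_t$ be the set of $t$-tuples of pairwise adjacent elements, repetitions being allowed. For $\omega=(u_1,\dots,u_t)$ put $x_\omega=\prod_jx_{u_j}$, and let $n_t=\sum_{\omega\in\Omega_t}x_\omega$. Thus $n_0=1$, $n_1=x(E)$, and all $n_t$ are positive. For $\omega\in\Omega_{t-1}$, let $d_\omega$ be the weight of the set of elements adjacent to all entries of $\omega$. Applying \eqref{eq:MS} to this set, and then the Cauchy--Schwarz inequality, we get for $t\geq1$
\begin{equation}\label{eq:ratio}
n_{t+1}\geq\frac1{\nu(E)}\sum_{\omega\in\Omega_{t-1}}x_\omega d_\omega^2\geq\frac{n_t^2}{\nu(E)\,n_{t-1}}.
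\end{equation}
By induction, $n_{\kappa+1}/n_\kappa\geq x(E)/\nu(E)^\kappa$.

For each adjacent pair $(u,w)$ fix $R_{uw}\in\cF$ containing both. For every $(u_1,\dots,u_{\kappa+1})\in\Omega_{\kappa+1}$ there are positions $a<b$ and $c\notin\{a,b\}$ with $u_c\in R_{u_au_b}$. This is clear if two entries coincide, since $\kappa+1\geq3$. If the entries are distinct and there are no such positions, they form a clique of size $\kappa+1$, which is excluded. Given $a,b,c$ and the entries other than $u_c$, the possible values of $u_c$ have total weight at most $1$, by \eqref{eq:unit}. Therefore
\begin{equation}\label{eq:upper}
n_{\kappa+1}\leq(\kappa+1)\binom\kappa2 n_\kappa,
\end{equation}
and \eqref{eq:cliquebound} follows. For $\kappa=2$, inequalities \eqref{eq:ratio} and \eqref{eq:upper} give $n_2^2/(\nu(E)n_1)\leq n_3\leq3n_2$, which is \eqref{eq:degree}.
\end{proof}

\begin{lemma}\label{lem:girth}
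Let $r\geq2$ be an integer and let $\theta>r/(r-1)$. If $\cF$ has no odd cycle of length at most $2r+1$, then $x(E)\leq C\,\nu(E)^\theta$, where $C$ depends only on $r$ and $\theta$.
\end{lemma}

\begin{proof}
Put $\eps=1-1/\theta$, so that $r\eps>1$. Choose $\delta\in(0,1)$ with
\begin{equation}\label{eq:delta}
\delta^{-\eps}\geq16\qquad\text{and}\qquad\delta^{-(r\eps-1)}>8^r.
\end{equation}
Let $\Phi$ be the maximum of $x(U)^{1-\eps}/\nu(U)$ over nonempty $U\subset E$. It suffices to show that $\Phi\leq6/\delta$, so suppose that $\Phi>6/\delta$. Replacing $\cF$ by its traces on a maximizer, we may assume that the maximum is attained at $E$. Put
\[
\xi=x(E),\qquad\Lambda=\xi/\nu(E)=\Phi\xi^\eps.
\]
Since $\xi^{1-\eps}\geq\Phi>1$, we have $\Lambda\geq\Phi>6/\delta>6$.

\medskip\noindent\emph{Step 1: an expanding subset with light neighborhoods.}
Let $E'=\{u: x(N[u])\leq\delta\xi\}$. By \eqref{eq:degree},
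\[
x(E\setminus E')\leq3\nu(E)/\delta=3\xi/(\delta\Lambda)<\xi/2.
\]
Start with $W=E'$. As long as $W$ contains an independent set $I$ with $x(N[I]\cap W)<\Lambda|I|/2$, delete $N[I]$ from $W$. The sets $I$ used are disjoint and their union is independent. So the total deleted weight is at most $\Lambda\nu(E)/2=\xi/2$, and the process ends with $W\neq\varnothing$. From now on, neighborhoods are taken inside $W$. Thus
\begin{equation}\label{eq:expand}
x(N[I])\geq\Lambda|I|/2\qquad\text{for every independent } I\subset W.
\end{equation}
Let $\Delta=\max_{u\in W}x(N[u])$, attained at $a_0$. Then $3\leq\Lambda/2\leq\Delta\leq\delta\xi$.

\medskip\noindent\emph{Step 2: independent layers.}
Put $I_0=B_{-1}=\{a_0\}$. For $j\geq0$, define successively
\[
B_j=N[I_0\cup\dots\cup I_j],\qquad L_{j+1}=B_j\setminus B_{j-1},
\]
and let $I_{j+1}$ be a largest independent subset of $L_{j+1}$.

Fix $0\leq j\leq r-1$ and write $T=I_0\cup\dots\cup I_j$ and $L=L_{j+1}$. The sets $I_0,\dots,I_j,L$ are disjoint. Distinct adjacent elements of $T$ lie in consecutive layers, so a member of $\cF$ meets $T$ in at most two elements. For $1\leq h\leq j$, every element of $I_h$ has a neighbor in $I_{h-1}$. Fixing one such neighbor for each makes $T$ a tree rooted at $a_0$.

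An element $u\in L$ has at least one neighbor in $T$, and all such neighbors lie in $I_j$. We call them the \emph{parents} of $u$. Since $I_j$ is independent, a member of $\cF$ that meets $L$ contains at most one element of $T$.

Let $u,w\in L$ be distinct, let $a$ be a parent of $u$ and $b$ a parent of $w$. Let $R,R',R''\in\cF$ contain $\{u,w\}$, $\{a,u\}$ and $\{b,w\}$, respectively. We claim that
\begin{equation}\label{eq:chord}
a\in R\quad\text{or}\quad b\in R\quad\text{or}\quad w\in R'\quad\text{or}\quad u\in R''.
\end{equation}
Suppose not. The tree path from $a$ to $b$ has even length at most $2j$, possibly zero, and it meets $I_j$ only at $a$ and $b$. Each edge of this path lies in a member of $\cF$, and that member contains no other element of $T\cup\{u,w\}$. On the points of the path together with $u,w$, the traces of $R,R',R''$ are exactly $\{u,w\}$, $\{a,u\}$ and $\{b,w\}$. We obtain an odd cycle of length at most $2j+3\leq2r+1$. This contradiction proves \eqref{eq:chord}.

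\medskip\noindent\emph{Step 3: the next layer is large.}
Let $H$ be the set of elements of $L$ with at least two parents, and let $P=L\setminus H$.

For $u\in H$, fix two parents, and for each of them a member of $\cF$ containing it and $u$. Let $G_u$ be the union of these two members, so that $x(G_u)\leq2$. Suppose that distinct $u,w\in H$ lie in some $R\in\cF$. As $R$ contains at most one element of $I_j$, each of $u,w$ has one of its two fixed parents outside $R$. By \eqref{eq:chord}, $w\in G_u$ or $u\in G_w$. This also holds when $u=w$. The left side of \eqref{eq:MS} for $U=H$ is therefore at most $4x(H)$, which gives $x(H)\leq4\nu(H)$.

For $a\in I_j$, let $P_a$ be the set of elements of $P$ whose unique parent is $a$. If $a\neq b$, no $u\in P_a$ is adjacent to any $w\in P_b$, because each alternative in \eqref{eq:chord} would give $u$ or $w$ a second parent. Hence $\nu(P)=\sum_a\nu(P_a)$. Moreover $x(P_a)\leq\Delta$, so the definition of $\Phi$ gives $x(P_a)\leq\Phi\Delta^\eps\nu(P_a)$. Altogether,
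\begin{equation}\label{eq:layer}
x(L_{j+1})\leq4\nu(H)+\Phi\Delta^\eps\nu(P)\leq2\Phi\Delta^\eps|I_{j+1}|.
\end{equation}

\medskip\noindent\emph{Step 4: growth.}
Put $\beta_j=x(B_j)$ and $\rho=(\xi/\Delta)^\eps/8$. By \eqref{eq:delta}, $\rho\geq2$. From \eqref{eq:expand} and \eqref{eq:layer},
\[
\beta_{j+1}\geq\frac{\Lambda}{2}|I_{j+1}|\geq\frac{\Phi\xi^\eps}{4\Phi\Delta^\eps}\,x(L_{j+1})=2\rho\,(\beta_j-\beta_{j-1}),\qquad0\leq j\leq r-1.
\]
We have $\beta_0=\Delta$ and $\beta_{-1}\leq1\leq\beta_0/2$. By induction, $\beta_{j+1}\geq\rho\beta_j\geq2\beta_j$ for $0\leq j\leq r-1$. Thus $\xi\geq\beta_r\geq\rho^r\Delta$, that is, $(\xi/\Delta)^{r\eps-1}\leq8^r$. Since $\xi/\Delta\geq1/\delta$, this contradicts \eqref{eq:delta}.
\end{proof}

\subsubsection{False positives}

We treat both parts of Theorem~\ref{thm:gap} together. In part (i), let $\vartheta=\kappa$. In part (ii), we have $\kappa=2$; let $r=(g_0-3)/2$ and fix $\vartheta$ with
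\[
\frac{r}{r-1}=1+\frac{2}{g_0-5}<\vartheta<\theta.
\]
Constants $C$ below may change from line to line. They depend only on $\kappa$ in part (i), and only on $g_0$ and $\theta$ in part (ii). Writing $v=V^*(S)$, it suffices to prove that
\begin{equation}\label{eq:F}
\Vt(S)\leq C\,v^{\vartheta}\log^2(1+v).
\end{equation}
We may assume that no region with $\zeta_k=0$ meets $S$, and that $S\neq\varnothing$. Then $v\geq1$. Put $\xi=\VLP(S)$. By Lemma~\ref{lem:cover}, $\Vt(S)\leq C\xi\log(2\xi)$. So \eqref{eq:F} will follow from
\begin{equation}\label{eq:xi}
\xi\leq C\,v^\vartheta\log(1+v).
\end{equation}

This is trivial if $\xi<64$. Otherwise, Lemma~\ref{lem:sample} provides a number $1\leq M\leq C\log\xi$ and a set $Y\subset S$ with $|Y|\geq\xi/16$ and $|R_k\cap Y|\leq\max(\zeta_k,M)$ for all $k$. Let $\cF$ consist of the singletons of $Y$ and of the traces $R_k\cap Y$ with $\zeta_k\leq M$. The constant weight $1/M$ on $Y$ satisfies \eqref{eq:unit}.

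Every subset of $Y$ that is independent for $\cF$ is compatible. Indeed, it misses the regions with $\zeta_k=0$, it has at most one element in each region with $1\leq\zeta_k\leq M$, and $Y$ itself satisfies the constraints with $\zeta_k>M$. Hence $\nu(Y)\leq v$. Lemma~\ref{lem:clique} or Lemma~\ref{lem:girth} gives $|Y|/M\leq Cv^\vartheta$, and so $\xi\leq Cv^\vartheta\log\xi$. Since $\log\xi\leq\sqrt\xi$, this implies $\log\xi\leq C\log(1+v)$, and \eqref{eq:xi} follows.

\subsubsection{True discoveries}

Now take $\vartheta=\kappa'$ in part (i), and the same $\vartheta$ as before in part (ii). Put $D=\Dt(S)$. For $T\subset S$, call $|R_k\cap T|-\zeta_k$ the \emph{excess} of $k$ in $T$. If $n$ regions of excess $b\geq1$ have pairwise disjoint traces on $T$, then $\Vt(T)\leq|T|-nb$. By \eqref{eq:monotone},
\begin{equation}\label{eq:excess}
nb\leq D.
\end{equation}
In particular, all excesses in $S$ are at most $D$.

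Start with $T=S$, and perform the following step for $b=D,D-1,\dots,1$. Before step $b$, all excesses in $T$ are at most $b$. Let $J$ be the set of indices of excess exactly $b$. Consider the reference family on the ground set $J$ with regions $\{k\in J: i\in R_k\}$, $i\in T$, and all local bounds equal to $1$. Its clique number is at most $\kappa'$ and its odd girth is at least $g$. Its compatible sets index disjoint traces on $T$, so its optimal bound for $J$ is at most $D/b$, by \eqref{eq:excess}.

By \eqref{eq:F}, the set $J$ is covered by at most $C(D/b)^\vartheta\log^2(1+D)$ blocks of this family. Each block is contained in one of its regions, because the traces $R_k\cap T$, $k\in J$, are nonempty. Thus at most that many elements of $T$ suffice to meet all these traces. Delete them from $T$. All excesses are now at most $b-1$.

The final set $T$ is compatible. Since $\vartheta>1$,
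\[
D^*(S)\leq|S\setminus T|\leq C\,D^\vartheta\log^2(1+D)\sum_{b\geq1}b^{-\vartheta}\leq C\,D^\vartheta\log^2(1+D).
\]
This completes the proof of Theorem~\ref{thm:gap}.\qed

\subsection{Proof of Proposition~\ref{prop:lower}}\label{proof:lower}

We use two known results, in which $c'>0$ does not depend on $v\geq2$. By Theorem~1.1 of \citet{Bradac26}, there is a graph with at least $c'v^{\kappa_0}/(\log v)^{2\kappa_0-2}$ vertices, no complete subgraph on $\kappa_0+1$ vertices, and independence number at most $v$. By \citet{Spencer77}, for each fixed $\ell\geq3$ there is a graph with at least $c'(v/\log v)^{(\ell-1)/(\ell-2)}$ vertices, no cycle of length at most $\ell$, and independence number at most $v$. We take $\ell=g_0-2$. Let $G$ be either graph and let $n$ be its number of vertices.

For false positives, let the hypotheses be the vertices and the regions be the edges, with $\zeta_k=1$. The cliques and cycles of this family are those of $G$. Compatible sets are independent in $G$, so $V^*(S)\leq v$. Blocks have cost $1$ and at most two elements, so $\Vt(S)\geq n/2$.

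For true discoveries, let the hypotheses be the vertices and the edges of $G$. For each vertex $k$, let $R_k$ consist of $k$ and the edges at $k$, and put $\zeta_k=|R_k|-1$. The transposed family consists of the edges of $G$ and the singletons, so $\kappa'$, respectively $g$, is as required. The complement of a compatible set meets every region, and a hypothesis lies in at most two regions. Hence $D^*(S)\geq n/2$. Finally, if $e(Q)$ is the number of edges inside a set $Q$ of vertices,
\[
\Dt(S)=\max_Q\Big(\Big|\bigcup_{k\in Q}R_k\Big|-\sum_{k\in Q}\zeta_k\Big)=\max_Q\big(|Q|-e(Q)\big)\leq v,
\]
because deleting one endpoint of each edge inside $Q$ leaves an independent set.\qed

\subsection{Proof of Proposition~\ref{prop:fdp}}\label{proof:fdp}

\paragraph{Proof of (i).}
Let $x$ and $y$ be optimal in \eqref{eq:primal} and \eqref{eq:dual}, with common value $\xi$. Put each $i\in S$ in a random set $A$ independently with probability $x_i/\mu$. The constraints with $\zeta_k=0$ or $\zeta_k\geq|R_k|$ hold almost surely. For the others, Markov's inequality applied to $\mu^{|R_k\cap A|}$ and condition \eqref{eq:mu} give
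\[
\P\big(|R_k\cap A|\geq\zeta_k+1\big)\leq\mu^{-(\zeta_k+1)}e^{(\mu-1)\zeta_k/\mu}<\frac1{2K}.
\]
So $A$ is compatible with probability greater than $1/2$. A sum of independent Bernoulli variables is at least the integer part of its mean with probability at least $1/2$ \citep{JS68}. Hence $V^*(S)\geq\lfloor\xi/\mu\rfloor$, and $\xi\leq\gamma|S|$ for $\gamma=\mu(V^*(S)+1)/|S|$.

We may assume that $\gamma<1$. Let $t=\log(1/\gamma)$, and select each block $B$ independently with probability $1-e^{-ty_B}\leq ty_B$. An element of $S$ remains uncovered with probability at most $e^{-t}$. Covering the remaining elements by unit blocks and taking expectations gives $\Vt(S)\leq t\xi+e^{-t}|S|\leq\psi(\gamma)|S|$.

\paragraph{Proof of (ii).}
Take integers $1\leq s<K$ and $N\geq1$ such that $\gamma N$ is an integer. Let the hypotheses be $N$ copies of each $s$-element subset of $\{1,\dots,K\}$, and let $R_k$ be the set of those containing $k$. Then $|R_k|=ms/K$, and we put $\zeta_k=\gamma ms/K$. Taking $\gamma N$ copies of each subset gives a compatible set of size $\gamma m$. Summing the $K$ constraints shows that no compatible set is larger. On the other hand,
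\[
\frac{\Vt(\Nm)}{m}=\min_{0\leq q\leq K}\bigg\{\frac{\gamma sq}{K}+\binom{K-q}{s}\Big/\binom Ks\bigg\}.
\]
As $K\to\infty$ this tends to $\min_{0\leq t\leq s}\{\gamma t+(1-t/s)^s\}$. As $s\to\infty$, the latter tends to $\min_{t\geq0}\{\gamma t+e^{-t}\}=\psi(\gamma)$. These quantities do not depend on $N$, which can therefore be chosen so that $\zeta_k/\log(2K)\to\infty$.\qed

\appendix

\section{Auxiliary lemmas}\label{app:aux}

The first lemma is the bicoloring theorem of \citet{Berge72} in transposed form. We recall its proof.

\begin{lemma}\label{lem:bicolor}
Let $\cM$ be a finite collection of sets, possibly with repetitions, that has no odd cycle. Its members can be given two colors so that every element lying in at least two members lies in members of both colors. In particular, if $\cM$ covers a set $S$ twice, it splits into two covers of $S$.
\end{lemma}

\begin{proof}
We use induction on the number of members. Form a graph $\Gamma$ on $\cM$ by joining two members if some element lies in exactly these two. An odd cycle of $\Gamma$ would give an odd cycle in the sense of Definition~\ref{def:cycle}, so $\Gamma$ is bipartite. Choose a member $B$ whose removal does not disconnect its component in $\Gamma$, and color the other members by induction.

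It remains to treat the elements that lie in $B$ and in exactly one other member, which is then a neighbor of $B$ in $\Gamma$. The coloring is proper on $\Gamma-B$, and any two neighbors of $B$ are joined in $\Gamma-B$ by a path of even length. So all neighbors of $B$ have the same color, and we give $B$ the other one.
\end{proof}

In the next two lemmas, $\Rfam$ has clique number $\kappa$, the set $S$ is nonempty and meets no region with $\zeta_k=0$, and $\xi=\VLP(S)$. Note that $\xi\geq1$.

\begin{lemma}\label{lem:cover}
We have $\Vt(S)\leq C_\kappa\,\xi\log(2\xi)$.
\end{lemma}

\begin{proof}
On the set of blocks of $S$, consider the sets $\mathcal B_i=\{B: i\in B\}$, $i\in S$. Their Vapnik--Chervonenkis dimension is less than $p=\binom{\kappa+1}2$. Indeed, suppose that $p$ blocks are shattered, and label them by the pairs in $\{1,\dots,\kappa+1\}$. For each $a$ there is then an element $i_a$ lying in exactly those of the $p$ blocks whose label contains $a$. These elements form a clique of size $\kappa+1$, which is impossible.

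Let $y$ be optimal in \eqref{eq:dual} and put $\eta=\sum_By_B$. All costs are at least $1$, so $1\leq\eta\leq\xi$. Under the distribution $y/\eta$, each $\mathcal B_i$ has probability at least $1/\eta$. The $\eps$-net theorem \citep{HW87,BEHW89} states that, for a class of dimension at most $p$, an i.i.d.\ sample of size $n=\lceil Cp\,\eta\log(2\eta)\rceil$ meets all sets of probability at least $1/\eta$, with probability at least $3/4$; here $C$ is an absolute constant. Such a sample of blocks covers $S$. The expected cost of the sample is $n\xi/\eta$, so its cost is at most $2n\xi/\eta$ with probability at least $1/2$. Both events occur for some sample, which proves the lemma.
\end{proof}

\begin{lemma}\label{lem:sample}
Suppose that $\xi\geq64$, and let $M=18\log\big(16(4\xi+1)^\kappa\big)$. There is a set $Y\subset S$ such that $|Y|\geq\xi/16$ and $|R_k\cap Y|\leq\max(\zeta_k,M)$ for all $k\in\setK$.
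\end{lemma}

\begin{proof}
We use the standard double sampling argument. Let $x$ be optimal in \eqref{eq:primal}. Independently for each $i\in S$, put $i$ in $Y$ with probability $x_i/8$, in $Y'$ with probability $x_i/8$, and in neither otherwise. Let $Z=Y\cup Y'$. Chebyshev's inequality gives $\P(|Y|<\xi/16)\leq32/\xi\leq1/2$. It therefore suffices to show that the event
\[
\mathcal E=\big\{\exists k\in\setK,\ |R_k\cap Y|>\max(\zeta_k,M)\big\}
\]
has probability less than $1/2$.

Let $\mathcal E'$ be the event that some trace $R_k\cap Z$ has more than $M$ elements, of which more than two thirds lie in $Y$. Given $Y$, each $i\in S\setminus Y$ belongs to $Y'$ with probability at most $x_i/7$. On $\mathcal E$, choose an offending index $k$ as a function of $Y$. By Markov's inequality, $|R_k\cap Y'|\leq\zeta_k/2$ with conditional probability at least $5/7$, and in that case $\mathcal E'$ occurs. Thus $\P(\mathcal E)\leq\frac75\P(\mathcal E')$.

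A set shattered by the regions is a clique. By the Sauer--Shelah lemma, the regions therefore have at most $(|Z|+1)^\kappa$ distinct traces on $Z$. Given $Z$, its elements are assigned to $Y$ or $Y'$ by independent fair coins. By Hoeffding's inequality, a trace of size $n>M$ has more than $2n/3$ elements in $Y$ with probability at most $e^{-n/18}\leq e^{-M/18}$. Finally, $\P(|Z|>4\xi)\leq1/16$ by Markov's inequality. Hence
\[
\P(\mathcal E)\leq\frac75\Big(\frac1{16}+(4\xi+1)^\kappa e^{-M/18}\Big)=\frac7{40}<\frac12.\qedhere
\]
\end{proof}

\end{document}
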